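# A short proof of the Lu–Nolen theorem on reactive trajectories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu and Nolen proved that the transition path equation, whose drift blows up on the boundary of the reactant set, has a unique strong solution even when started on that boundary. They also proved that this solution gives the law and the empirical distribution of the reactive trajectories of a diffusion. We give short proofs of all three statements under the same hypotheses. Existence comes from one Lipschitz equation driven by a Bessel process, and uniqueness from one application of Itô's formula. We need no boundary coordinates, approximating solutions, stability estimates or Harnack inequalities.

## 1. The theorem

### Setting

The setting is that of [LN]. Let $X$ solve
$$dX_t=b(X_t)\,dt+\Sigma(X_t)\,dW_t,\qquad \Sigma=\sqrt2\,\sigma,$$
in $\mathbb R^d$, with filtration $(\mathcal F_t)$ and an arbitrary initial law. Its generator is $L=\operatorname{tr}(a\nabla^2)+b\cdot\nabla$, where $a=\sigma\sigma^T$. The coefficients $a,b$ are smooth, and $a$ is bounded and uniformly positive definite. The matrix $\sigma$ is locally Lipschitz, as is implicit in [LN].

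The process is ergodic, with invariant density $\rho>0$ satisfying $L^*\rho=0$. Thus it visits every nonempty open set at arbitrarily large times, and the law of $X_t$ tends to $\rho$ in total variation from any initial law.

Let $A,B$ be bounded open sets with smooth boundaries and disjoint closures, and put $\Theta=\mathbb R^d\setminus(\bar A\cup\bar B)$. The *committor* $q(x)$ is the probability that $X$, started at $x$, hits $\bar B$ before $\bar A$. So $q=0$ on $\bar A$, $q=1$ on $\bar B$, and $Lq=0$ in $\Theta$. As in [LN], we take $q>0$ in $\Theta$. This is needed to define the drift below, and is automatic if $\Theta$ is connected.

By elliptic regularity and Hopf's lemma, $q|_{\bar\Theta}$ is the restriction of a smooth function $\bar q$ on $\mathbb R^d$, and $\nabla\bar q\ne0$ on $\partial A$. Put
$$g=\Sigma^T\nabla\bar q,\qquad K=b+\frac{2a\nabla\bar q}{q}=b+\frac{\Sigma g}{q}.$$
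The *transition path equation* is
$$Y_t=Y_0+\int_0^{t\wedge\tau}K(Y_s)\,ds+\int_0^{t\wedge\tau}\Sigma(Y_s)\,d\hat W_s,\qquad \tau=\inf\{t\ge0:Y_t\in\bar B\}.\tag{1}$$
A *solution* consists of a Brownian motion $\hat W$ in some filtration and a continuous, adapted, $\bar\Theta$-valued process $Y$ satisfying (1). As usual, the drift integral is a Lebesgue integral, so it converges absolutely.

Two conventions are harmless.

* We set $K=0$ on $\partial A$. Whatever value is chosen, the occupation times formula for $\bar q(Y)$ gives $\int_0^\tau 1_{\partial A}(Y_s)|g(Y_s)|^2ds=0$. So a solution spends zero time on $\partial A$.
* In [LN] the infimum defining $\tau$ is over $t>0$. This could matter only if $Y_0\in\partial B$. Near $\partial B$ the drift is bounded and the noise is nondegenerate, so the law of the iterated logarithm, applied to the signed distance to $\partial B$, forces $\tau=0$ in that definition too.

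Define the entrance and last exit times for $k\geq0$, with $\beta_{-1}=0$, by
$$\alpha_k=\inf\{t\ge\beta_{k-1}:X_t\in\bar A\},\quad \beta_k=\inf\{t\ge\alpha_k:X_t\in\bar B\},\quad \ell_k=\sup\{t<\beta_k:X_t\in\bar A\}.$$
The $k$-th *reactive trajectory* is $Y^k_t=X_{(\ell_k+t)\wedge\beta_k}$, an element of $\mathcal C=C([0,\infty),\mathbb R^d)$. With $\mathbf n$ the outward normal of $A$, define a finite positive measure on $\partial A$ and its mass by
$$\eta(dy)=\rho\;\mathbf n\cdot a\nabla\bar q\;dS(y),\qquad \nu=\eta(\partial A).$$

**Theorem.** *There is a Borel map $\Phi:\bar\Theta\times\mathcal C\to\mathcal C$ with the following properties.*

**(a)** *Let $\hat W$ be a Brownian motion and $\xi$ an independent $\bar\Theta$-valued random variable. Then $Y=\Phi(\xi,\hat W)$ solves (1) with $Y_0=\xi$, and is adapted to the augmented filtration of $(\xi,\hat W)$. Every solution satisfies $Y=\Phi(Y_0,\hat W)$ a.s. Almost surely $\tau<\infty$ and $Y_t\notin\bar A$ for all $t>0$.*

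**(b)** *For each $k$, the process*
$$W^k_t=W_{\ell_k+t}-W_{\ell_k}-\int_{\ell_k}^{(\ell_k+t)\wedge\beta_k}\frac gq(X_u)\,du$$
*is a Brownian motion independent of $(\ell_k,X_{\cdot\wedge\ell_k})$, and $Y^k=\Phi(X_{\ell_k},W^k)$ a.s. In particular, $Y^k$ has the law of the solution of (1) whose initial law is that of $X_{\ell_k}$.*

**(c)** *Let $Q_y$ be the law of $\Phi(y,\hat W)$, and let $Q=\nu^{-1}\int Q_y\,\eta(dy)$. For every $F\in L^1(\mathcal C,Q)$, almost surely,*
$$\frac1N\sum_{k=0}^{N-1}F(Y^k)\to\int F\,dQ\qquad\text{and}\qquad \frac N{\ell_N}\to\nu .$$

### Previous work and what is new

Parts (a), (b) and (c) contain the three main results of Lu and Nolen, namely Theorems 1.1, 1.2 and 1.7 of [LN] in the arXiv numbering. These results gave a rigorous basis to the transition path theory of E and Vanden-Eijnden [EV].

The proof in [LN] is the only one I know. Later work relies on it [YSBC, EVK, DHZVD]. The extension to Lévy-type processes in [HZ] avoids the boundary singularity, because there the trajectories jump off $\bar A$.

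The contribution here is the proof, which replaces each main step of [LN].

| Step | Proof in [LN] | Proof here |
|---|---|---|
| Existence from $\partial A$, and no return | Interior approximations, Borel–Cantelli, two lemmas on limits of exit times, and a limit in the singular integral | One Lipschitz equation whose solution satisfies $q(Z)=R$, a Bessel process |
| Uniqueness | Adapted boundary coordinates, a two-case drift estimate, moment and maximal inequalities | Itô's formula for one quadratic form, in the original coordinates |
| Law of $Y^k$ | Continuity in the starting point, and a sum over crossings of $\{q=\varepsilon\}$ | $Y^k$ itself solves (1) |
| Empirical law | Backward committor, harmonic measure identities, Doeblin and Harris chains, interior and boundary Harnack inequalities | Birkhoff's theorem and one integration by parts |

The pathwise form of (b), with its explicit Brownian motion independent of the past, is more than [LN] states.

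Several ideas are borrowed, although none of the results in the following papers is used.

* Driving the normal component of a diffusion by a Bessel process or an excursion goes back to Watanabe (see [IW, §IV.7]) and Bismut [Bi].
* Measuring distance with an inverse matrix weight is the device of Lions and Sznitman for oblique reflection [LS]; see also [GRR].
* The formula for $W^k$ is an instance of the honest-time formula of Barlow [Ba] and Jeulin–Yor [JY]. The Markov property after a last exit goes back to [MSW, PS].
* The link between last exits and equilibrium measures is due to Chung [Ch]. Section 6 is a rigorous variant of the heuristic in [LN, §1.2].

### Standard tools

Besides basic Itô calculus and Birkhoff's theorem, we use four textbook facts.

**(T1)** An SDE with bounded Lipschitz coefficients, driven by a continuous semimartingale, has a unique adapted solution for all time [RY, §IX.2].

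**(T2)** The modulus $R$ of a three-dimensional Brownian motion started at $0$ is positive for all $t>0$. It satisfies $R_t=w_t+\int_0^t ds/R_s$ for a real Brownian motion $w$ [RY, §VI.3].

**(T3)** (Girsanov.) Suppose $\mathbb P'\ll\mathbb P$ has a continuous density process $D$, and $M$ is a continuous $\mathbb P$-local martingale. Then $M-\int D^{-1}d\langle M,D\rangle$ is a $\mathbb P'$-local martingale [RY, §VIII.1].

**(T4)** (Yamada–Watanabe, in Kallenberg's form [Ka].) Suppose an SDE with progressively measurable coefficients has weak existence and pathwise uniqueness from every fixed starting point. Then strong solutions exist for every initial law, and there is one Borel map $\Phi$ such that every solution satisfies $Y=\Phi(Y_0,\hat W)$ a.s.

## 2. Weak existence

### Starting away from $\partial A$

This is Doob's conditioning, which we record in a form that we will reuse. For $s\ge0$ put
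$$T_s=\inf\{t\ge s:X_t\notin\Theta\},\qquad E_s=\{X_{T_s}\in\bar B\}.$$
By the Markov property, $\mathbb P(E_s\mid\mathcal F_t)=q(X_{t\wedge T_s})$ for $t\ge s$.

**Lemma.** *Let $G\in\mathcal F_s$ with $\mathbb P(G\cap E_s)>0$. Under $\mathbb P(\,\cdot\mid G\cap E_s)$, the process*
$$W_{s+t}-W_s-\int_s^{(s+t)\wedge T_s}\frac gq(X_u)\,du,\qquad t\ge0,$$
*is an $(\mathcal F_{s+t})$-Brownian motion.*

*Proof.* For $t\geq s$ the density process is a constant multiple of $1_G\,q(X_{t\wedge T_s})$. Since $Lq=0$ in $\Theta$, we have $dq(X_{t\wedge T_s})=1_{\{t<T_s\}}\,g(X_t)\cdot dW_t$. Apply (T3) and Lévy's characterization. ∎

Take $s=0$ and $X_0=y\in\Theta$. Conditioned on $E_0$, the process $X_{\cdot\wedge T_0}$ solves (1), avoids $\bar A$, and reaches $\bar B$. We call it the *interior solution*. Its joint law with its Brownian motion is measurable in $y$. For $y\in\partial B$, the constant path is a solution.

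### Starting at $y\in\partial A$

The idea is to replace the component of the noise that moves $q$ by a Bessel process.

Choose a closed ball $U$ centred at $y$ and disjoint from $\bar B$, so small that $\nabla\bar q\ne0$ on $U$ and $\bar q<0$ on $U\cap A$. On $U$ define
$$c=\frac1{|g|},\qquad e=cg,\qquad \Pi=I-ee^T,\qquad \bar b=b-(L\bar q)\frac{\nabla\bar q}{|\nabla\bar q|^2}.$$
Then $\bar b=b$ on $U\cap\Theta$, and $\operatorname{tr}(a\nabla^2\bar q)+\bar b\cdot\nabla\bar q=0$ on all of $U$. For this construction, extend $c,e,\Pi,\bar b,\Sigma$ from $U$ to $\mathbb R^d$ by composing with the nearest-point projection onto $U$. They are then bounded and Lipschitz, and $c$ is bounded away from zero.

Take $R,w$ as in (T2) and an independent $d$-dimensional Brownian motion $W'$. By (T1) we can solve
$$dZ=c^2\bar b\,dt+c\,\Sigma\,(e\,dR+\Pi\,dW'),\qquad Z_0=y,\tag{2}$$
where all coefficients are evaluated at $Z$. Since $ee^T+\Pi\Pi^T=I$, the process $\tilde W=\int(e\,dw+\Pi\,dW')$ is a Brownian motion. The martingale part of $Z$ is $\int c\,\Sigma\,d\tilde W$.

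Let $\zeta>0$ be the minimum of $1$ and the hitting time of $\partial U$ by $Z$. On $[0,\zeta]$, Itô's formula gives
$$d\bar q(Z)=c^2\big[\operatorname{tr}(a\nabla^2\bar q)+\bar b\cdot\nabla\bar q\big]dt+e\cdot(e\,dR+\Pi\,dW')=dR .$$
Hence
$$\bar q(Z_t)=R_t>0,\quad\text{and so}\quad Z_t\in\Theta,\qquad 0<t\le\zeta .$$
Substituting $dR=dw+dt/q(Z)$ into (2) gives
$$dZ=c^2K(Z)\,dt+c\,\Sigma(Z)\,d\tilde W\qquad\text{on }[0,\zeta].$$
The drift is integrable because $\int_0^1 ds/R_s<\infty$.

A time change removes $c$. Let $\theta$ be the inverse of $t\mapsto\int_0^tc^2(Z_s)\,ds$, and put
$$Y_t=Z_{\theta(t)},\qquad \hat W_t=\int_0^{\theta(t)}c(Z_s)\,d\tilde W_s .$$
Then $\hat W$ is a Brownian motion in the time-changed filtration, and $(Y,\hat W)$ satisfies (1) up to the bounded stopping time $\theta^{-1}(\zeta)$. At that time $Y$ is at the point $Z_\zeta\in\Theta$. Continue with the interior solution from that point, taken conditionally independent of the past.

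So from every point of $\bar\Theta$ there is a solution that avoids $\bar A$ at all positive times and reaches $\bar B$.

## 3. Pathwise uniqueness

The idea is that $1/q$ is integrable along every solution. A one-sided Lipschitz bound whose constant is of order $1/q$ is therefore enough.

Fix $m$, and let the constants below depend on $m$. On $\Theta_m=\Theta\cap\{|x|<m\}$ we have
$$C^{-1}/q\le 1+|K|\le C/q.\tag{3}$$
Near $\partial A$ this holds because $\nabla\bar q\ne0$ there. Elsewhere $q$ is bounded below.

For $x,x'\in\Theta_m$ put $\delta=x-x'$ and $\kappa=1/q(x)+1/q(x')\ge2$. By Taylor's formula for $\bar q$, both $\delta\cdot\nabla q(x)$ and $\delta\cdot\nabla q(x')$ equal $q(x)-q(x')+O(|\delta|^2)$. Also $a(x)^{-1}a(x')=I+O(|\delta|)$ and $b(x)-b(x')=O(|\delta|)$. Therefore
$$\delta^Ta(x)^{-1}\big(K(x)-K(x')\big)=2\big(q(x)-q(x')\big)\Big(\frac1{q(x)}-\frac1{q(x')}\Big)+O(\kappa|\delta|^2)\le C\kappa|\delta|^2,\tag{4}$$
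since the product in the middle is nonpositive.

Let $Y,Y'$ be solutions with the same Brownian motion and with $Y_0=Y_0'$. Stop both at the first time $\zeta_m$ at which either meets $\bar B\cup\{|x|\ge m\}$. Put
$$\delta_t=Y_t-Y_t',\qquad \Gamma_t=a(Y_t)^{-1},\qquad V_t=\delta_t^T\Gamma_t\delta_t,\qquad \kappa_t=\frac1{q(Y_t)}+\frac1{q(Y'_t)} .$$
Both solutions spend zero time on $\partial A$ and have integrable drift. So (3) gives $\int_0^{t\wedge\zeta_m}\kappa_s\,ds<\infty$. By Itô's formula,
$$dV=2\delta^T\Gamma\,d\delta+\delta^T(d\Gamma)\delta+\sum_{i,j}\Gamma_{ij}\,d\langle\delta_i,\delta_j\rangle+2\sum_{i,j}\delta_i\,d\langle\Gamma_{ij},\delta_j\rangle .$$

The drift of the first term is at most $C\kappa|\delta|^2$, by (4). So is the drift of the second, since $\Gamma$ has drift $O(1+|K(Y)|)=O(\kappa)$. The last two terms are $O(|\delta|^2)\,dt$, since the diffusion coefficients of $\delta$ and $\Gamma$ are $O(|\delta|)$ and $O(1)$.

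As $|\delta|^2\le CV$, we obtain $dV\le C\kappa V\,dt+dM$ for a continuous local martingale $M$. With $\mathcal E_t=\exp(-C\int_0^t\kappa_s\,ds)>0$, it follows that
$$0\le \mathcal E_{t\wedge\zeta_m}V_{t\wedge\zeta_m}\le\int_0^{t\wedge\zeta_m}\mathcal E_s\,dM_s .$$
A nonnegative local martingale started at $0$ vanishes. Thus $Y=Y'$ up to time $\zeta_m$. Letting $m\to\infty$, the solutions agree until they reach $\bar B$, where both stop. Hence $Y=Y'$.

## 4. Proof of (a)

To remove the constraint $Y\in\bar\Theta$, consider the SDE on $\mathbb R^d$ with the progressive coefficients
$$1_{\{t<\tau\}}1_\Theta(Y_t)K(Y_t)\qquad\text{and}\qquad 1_{\{t<\tau\}}1_{A^c}(Y_t)\Sigma(Y_t).$$
Its solutions do not move while they are in the open set $A$. So those started in $A\cup\bar B$ are constant. By continuity, those started in $\bar\Theta$ never enter $A$, and they are exactly the solutions of (1).

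Sections 2 and 3 verify the hypotheses of (T4), which gives $\Phi$. The solution built from $y$ in Section 2 has law $Q_y$. Hence $Q_y$-almost every path avoids $\bar A$ at positive times and reaches $\bar B$. Integrating over the law of $\xi$ finishes the proof. ∎

*Remark.* Section 3 never uses $Lq=0$. It applies to any function that is smooth on $\bar\Theta$, positive off $\partial A$, and zero with nonzero gradient on $\partial A$. So, by Yamada–Watanabe, the weak solutions that Earle and Van Koten construct for such approximate committors are strong. They suspected this but did not verify it [EVK, §3].

## 5. Proof of (b)

We show that $(Y^k,W^k)$ is a solution of (1). Write $\alpha,\beta,\ell$ for $\alpha_k,\beta_k,\ell_k$. For each fixed $s$,
$$\{\ell<s<\beta\}=\{\alpha\le s<\beta\}\cap E_s,\qquad\text{and }T_s=\beta\text{ on this event}.\tag{5}$$

**The drift is integrable.** Since $\mathbb P(E_s\mid\mathcal F_s)=q(X_s)$, (5) gives
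$$\mathbb E\int_0^t\frac{1_{\{\ell<s<\beta\}}}{q(X_s)}\,ds\le t .$$
Hence $N_t=W_t-\int_0^t1_{\{\ell<s<\beta\}}(g/q)(X_s)\,ds$ is a well-defined continuous process, and $W^k=N_{\ell+\cdot}-N_\ell$.

**$W^k$ is a Brownian motion.** For $G\in\mathcal F_s$ and bounded continuous $\Psi:\mathcal C\to\mathbb R$,
$$\mathbb E\big[\Psi(N_{s+\cdot}-N_s);\,G\cap\{\ell<s\}\big]=\mathbb E[\Psi(W)]\;\mathbb P(G\cap\{\ell<s\}).\tag{6}$$
On the part $\{\ell<s<\beta\}$, this is the Lemma together with (5). The remaining part is $\{\beta\le s\}\in\mathcal F_s$, and there $N$ and $W$ have the same increments after time $s$.

We now follow the usual proof of the strong Markov property. Let $\mathcal H_t$ be generated by $\ell$ and the path of $(X,W)$ stopped at $\ell+t$. Both $Y^k$ and $W^k$ are adapted to $(\mathcal H_t)$. Fix $t\ge0$ and $H\in\mathcal H_t$, and let $s_n$ be the smallest multiple of $1/n$ strictly greater than $\ell+t$.

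On $\{\ell<s\}$, the time $\ell$ equals the $\mathcal F_s$-measurable time $\sup\{u\le s\wedge\beta:X_u\in\bar A\}$. Substituting this time for $\ell$ shows that
$$H\cap\{s_n=s\}=G\cap\{\ell<s\}\qquad\text{for some }G\in\mathcal F_s .$$
Sum (6) over the multiples $s$ of $1/n$, and let $n\to\infty$. Since $N$ is continuous, we get
$$\mathbb E\big[\Psi(W^k_{t+\cdot}-W^k_t);\,H\big]=\mathbb E[\Psi(W)]\;\mathbb P(H).$$
So $W^k$ is a Brownian motion for $(\mathcal H_t)$, and hence for its usual augmentation. In particular it is independent of $\mathcal H_0$.

**The equation holds.** On $[\ell,\beta]$ substitute $dW=dN+(g/q)(X)\,dt$ into the equation for $X$. This gives
$$dY^k=K(Y^k)\,dt+\Sigma(Y^k)\,dW^k$$
up to time $\beta-\ell$, which is when $Y^k$ hits $\bar B$.

The change of filtration does not affect the stochastic integral. Indeed, the substitution is an identity for the step integrands $\Sigma(X_{\lfloor nu\rfloor/n})$. These are adapted to $(\mathcal F_u)$ and, with $u=\ell+t$, to $(\mathcal H_t)$. Their integrals converge locally uniformly in probability in both filtrations.

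By (a), $Y^k=\Phi(X_\ell,W^k)$. ∎

## 6. Proof of (c)

Write $\mathbb P_\rho$ and $\mathbb E_\rho$ when $X_0$ has density $\rho$.

**The mean exit measure.** We claim that for Borel $\varphi\ge0$,
$$\mathbb E_\rho\sum_{k:\,\ell_k<1}\varphi(X_{\ell_k})=\int\varphi\,d\eta.\tag{7}$$
Both sides define measures on $\partial A$. So it suffices to treat nonnegative $\varphi\in C_c^\infty(\mathbb R^d\setminus\bar B)$. For $h=1/n$ put
$$D_n=\sum_{j=1}^n\varphi(X_{jh})\;1\{X\text{ visits }\bar A\text{ during }[(j-1)h,jh)\}\;1_{E_{jh}} .$$
If both indicators equal $1$, then $[(j-1)h,jh)$ contains some $\ell_k$. Once $h<\beta_k-\ell_k$ for each of the finitely many $\ell_k<1$, the converse holds too, and each interval contains at most one $\ell_k$. Therefore
$$D_n\to\sum_{\ell_k<1}\varphi(X_{\ell_k}),\qquad 0\le D_n\le\|\varphi\|_\infty\,\#\{k:\ell_k<1\}.\tag{8}$$

Let $T$ be the hitting time of $\bar A$, and put $\psi=q\varphi$. This function vanishes on $\bar A$ and agrees off $A$ with $\bar q\varphi\in C_c^\infty$. Stationarity, the Markov property and Dynkin's formula give
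$$\mathbb E_\rho D_n=\frac1h\mathbb E_\rho[\psi(X_h);\,T<h]=\frac1h\mathbb E_\rho\big[\psi(X_0)-\psi(X_{h\wedge T})\big]=-\frac1h\mathbb E_\rho\int_0^{h\wedge T}L\psi(X_s)\,ds .$$
The middle equality uses $\psi(X_T)=0$ and $\mathbb E_\rho\psi(X_h)=\mathbb E_\rho\psi(X_0)$. By bounded convergence, the right side tends to $-\int_\Theta\rho L\psi$.

Since $L^*\rho=0$,
$$\rho L\psi=\operatorname{div}\big(\rho a\nabla\psi+\psi\,(\rho b-\operatorname{div}(\rho a))\big)\quad\text{in }\Theta.$$
On $\partial A$ the boundary values are $\psi=0$ and $\nabla\psi=\varphi\nabla\bar q$. So the divergence theorem gives $-\int_\Theta\rho L\psi=\int\varphi\,d\eta$.

Taking $\varphi=1$ on $\partial A$, Fatou's lemma shows that $\mathbb E_\rho\#\{k:\ell_k<1\}\le\nu$. Dominated convergence in (8) now proves (7).

**The ergodic limit.** By linearity, assume that $F$ is Borel, $Q$-integrable and $[0,\infty)$-valued. Put $S_t(F)=\sum_{\ell_k<t}F(Y^k)$. By (b), and by (7) with $\varphi(y)=\int F\,dQ_y$,
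$$\mathbb E_\rho S_1(F)=\nu\int F\,dQ<\infty .$$

A time $t$ is one of the $\ell_k$ exactly when $X_t\in\bar A$ and the path after $t$ reaches $\bar B$ without returning to $\bar A$. This condition and the corresponding reactive trajectory depend only on $X_{t+\cdot}$. Hence $S_n(F)$ is the $n$-th Birkhoff sum of $S_1(F)$ for the unit time shift.

Under $\mathbb P_\rho$ this shift is mixing, because the law of $X_t$ tends to $\rho$ from every starting point. Birkhoff's theorem and monotonicity in $t$ give
$$S_t(F)/t\to\nu\int F\,dQ\qquad\mathbb P_\rho\text{-a.s.}\tag{9}$$

The event $\Lambda$ that (9) holds is shift invariant. So for any initial law,
$$\mathbb P(\Lambda)=\mathbb E\,[\mathbb P_{X_n}(\Lambda)]\to\mathbb P_\rho(\Lambda)=1 .$$

Finally, $\ell_N\to\infty$, $S_{\ell_N}(1)=N$ and $S_{\ell_N}(F)=\sum_{k<N}F(Y^k)$. Applying (9) to $1$ and to $F$ along $t=\ell_N$ proves (c). ∎

## References

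[Ba] M. T. Barlow, Study of a filtration expanded to include an honest time, *Z. Wahrsch. Verw. Gebiete* 44 (1978).

[Bi] J.-M. Bismut, Last exit decompositions and regularity at the boundary of transition probabilities, *Z. Wahrsch. Verw. Gebiete* 69 (1985).

[Ch] K. L. Chung, Probabilistic approach in potential theory to the equilibrium problem, *Ann. Inst. Fourier* 23 (1973).

[DHZVD] Y. Du, J. He, D. Zhang, E. Vanden-Eijnden and C. Domingo-Enrich, Rare event analysis via stochastic optimal control, arXiv:2604.13213.

[EV] W. E and E. Vanden-Eijnden, Towards a theory of transition paths, *J. Stat. Phys.* 123 (2006).

[EVK] G. Earle and B. Van Koten, Relative entropy methods for the approximation of reactive trajectories, arXiv:2502.04605.

[GRR] A. M. Gassous, A. Răşcanu and E. Rotenstein, Stochastic variational inequalities with oblique subgradients, arXiv:1102.3634.

[HZ] Y. Huang and X. Zhou, Transition path theory for Lévy-type processes: SDE representation and statistics, arXiv:2506.09462.

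[IW] N. Ikeda and S. Watanabe, *Stochastic Differential Equations and Diffusion Processes*, 2nd ed., North-Holland, 1989.

[JY] T. Jeulin and M. Yor, Grossissement d'une filtration et semi-martingales: formules explicites, *Séminaire de Probabilités XII*, Springer, 1978.

[Ka] O. Kallenberg, On the existence of universal functional solutions to classical SDE's, *Ann. Probab.* 24 (1996), 196–205. See also *Foundations of Modern Probability*, 2nd ed., Chapter 21.

[LN] J. Lu and J. Nolen, Reactive trajectories and the transition path process, *Probab. Theory Related Fields* 161 (2015); arXiv:1303.1744.

[LS] P.-L. Lions and A.-S. Sznitman, Stochastic differential equations with reflecting boundary conditions, *Comm. Pure Appl. Math.* 37 (1984).

[MSW] P.-A. Meyer, R. T. Smythe and J. B. Walsh, Birth and death of Markov processes, *Proc. Sixth Berkeley Symposium*, vol. III, 1972.

[PS] A. O. Pittenger and C. T. Shih, Coterminal families and the strong Markov property, *Trans. Amer. Math. Soc.* 182 (1973).

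[RY] D. Revuz and M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed., Springer, 1999.

[YSBC] J. Yuan, A. Shah, C. Bentz and M. Cameron, Optimal control for sampling the transition path process and estimating rates, arXiv:2305.17112.
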